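# Low-dimensional convex objectives over integer boxes, with a near-linear exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dadush, Léonard, Rohwedder and Verschae minimize $c^Tx+g(Wx)$ over the integer points of a box in time $n^m(m\Delta)^{O(m^2)}Q$. Here $W\in\mathbb Z^{m\times n}$ has entries bounded by $\Delta$, and $Q$ is the cost of an $m$-variable subproblem. For convex $g$ we give a deterministic algorithm with running time $2^{O(m\log^2m)}\Delta^{O(m)}\operatorname{poly}(\text{input})$, which removes both the factor $n^m$ and the quadratic exponent. In particular, 0/1 programs with $m$ constraints and coefficients in $\{0,\pm1\}$ can be solved in time $2^{O(m\log^2m)}\operatorname{poly}(\text{input})$. For arbitrary $g$ we show that $n^m(m\Delta)^{O(m)}$ subproblems suffice.

## 1. Introduction

Let $W\in\mathbb Z^{m\times n}$ have entries of absolute value at most an integer $\Delta\ge1$, and let $g:\mathbb R^m\to\mathbb R\cup\{\infty\}$. We study

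$$\min\{c^Tx+g(Wx):\ \ell\le x\le u,\ x\in\mathbb Z^n\}.\tag{P}$$

We write $L$ for the input length, and $\operatorname{poly}(L)$ always has absolute constant degree. In bases and logarithms of asymptotic bounds, read $m$ as $\max(m,2)$.

### Previous results

Dadush, Léonard, Rohwedder and Verschae [1] solve (P) in time $n^m(m\Delta)^{O(m^2)}Q$, where $Q$ is the time to solve (P) with all but $m$ variables fixed. For convex $g$ they can avoid $n^m$ at the price of a doubly exponential dependence on $m$. They ask whether $n^m$ can be removed from their main bound, at least for convex $g$, and whether the exponent $m^2$ is necessary.

The best results I know for the main special cases are the following.

- **The constraint $Wx=b$, with upper bounds.** Eisenbrand and Weismantel [2] obtain $(m\Delta)^{O(m^2)}\operatorname{poly}(L)$. For fixed $m$, Chen, Mao and Zhang reduce the power of $\Delta$ to $2m+\varepsilon$ [3], and then slightly below $2m$ [4]. Their bounds leave the dependence on $m$ unspecified. Rohwedder and Węgrzycki [7] show that reaching $2^{O(m^{2-\varepsilon})}\operatorname{poly}(n)$ for 0/1 matrices is equivalent to doing so for several other problems.
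- **No upper bounds.** Dhar, Randolph and Węgrzycki [5] give a randomized $(m\Delta)^{O(m)}\operatorname{poly}(L)$ algorithm when $x\ge0$ and $g$ is the indicator of a polyhedron. The same running time is obtained in [6] for mixed-integer linear programs without upper bounds on the integer variables.

I know of no improvement of [1] for (P) itself. The authors of [5] remark that, to their understanding, the techniques of Chen, Mao and Zhang do not apply to it.

### New results

Call a rational polyhedron *well described* if it has a separation oracle and facet complexity $\operatorname{poly}(L)$ [8]. Running times count bit operations and oracle calls.

**Theorem 1.** Let $\ell,u\in\mathbb Z^n$ and $c\in\mathbb Q^n$. Each of the following problems can be solved deterministically in time

$$2^{O(m\log^2m)}\,\Delta^{O(m)}\operatorname{poly}(L).$$

(a) For a well-described polytope $G\subseteq\mathbb R^{m+1}$, the problem

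$$\min\{c^Tx+t:\ (Wx,t)\in G,\ \ell\le x\le u,\ x\in\mathbb Z^n\}.\tag{P$'$}$$

(b) Problem (P) for convex $g$, given as follows. We have a box $B_0\supseteq W[\ell,u]$, the finite values of $g$ on $B_0\cap\mathbb Z^m$ are rationals of at most $L$ bits, and an oracle solves $\min\{g(b)+y^Tb:b\in B_0\cap\mathbb Z^m\}$ for rational $y$.

The oracle in (b) is convex integer minimization in $m$ variables, the task for which [1] invokes the Lenstra–Kannan algorithm.

Two special cases are worth stating.

- Taking $G=\{(b-By,f^Ty):y\in P\}$ covers the mixed-integer programs $Wx+By=b$, $y\in P$ of [1]. The matrix $B$ and the well-described polytope $P$ are arbitrary.
- Taking $G$ to be a point or a box covers integer linear programs with upper bounds. For $\Delta=1$ the time is $2^{O(m\log^2m)}\operatorname{poly}(L)$, which breaks the barrier studied in [7]. For example, this bound holds for binary Closest String with $m$ strings and for Set Multi-Cover with $m$ elements.

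For $Wx=b$ and fixed $m$, the algorithms of [3, 4] have a better constant in the exponent of $\Delta$. I do not know whether $\log^2m$ can be replaced by $\log m$ in Theorem 1.

The second result keeps the full generality of [1].

**Theorem 2.** Let $g$ be arbitrary, allow infinite bounds, and suppose that (P) attains a finite optimum. Then (P) can be solved deterministically with $n^m(m\Delta)^{O(m)}(Q+n)$ arithmetic operations. If no variable has two finite bounds, the factor $n^m$ can be omitted.

The last sentence derandomizes the bound of [5] and extends it to arbitrary $g$.

### Approach

The algorithm for Theorem 1 repeatedly *freezes* variables at values that are correct up to a small total $\ell_1$-error. It rests on a dichotomy. Either a fractional solution can be rounded using a reserve of columns with small reduced cost, or there is a thin direction, a sublattice or a hidden coordinate. This dichotomy, with a normalized volume as potential, also underlies [3]. We prove a version with polynomial parameters and combine it with Lenstra's branching [9] to handle $g$.

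The main difficulty is the unknown error on the frozen variables. Guessing its image in every round would bring back the exponent $m^2$. We instead learn it one linear functional at a time, and only in directions where the relaxation has little room. A maximal-volume argument shows that few functionals must be learned again when more variables are frozen.

## 2. Preliminaries

Sections 2–5 prove Theorem 1. We may assume $m\ge2$. We use three standard facts.

**(F1)** For well-described polyhedra, separation and optimization, including the computation of dual solutions, are polynomial-time equivalent [8, Ch. 6]. Hence we can also optimize and separate over their intersections and projections.

**(F2)** Let $\Gamma\subseteq\mathbb Z^p$ be an affine lattice of positive dimension, and let $Y\subseteq\operatorname{aff}\Gamma$ be a nonempty well-described polytope. In time $p^{O(p)}\operatorname{poly}(L)$ one can do one of the following:

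- certify that every translate of $Y/20$ inside $\operatorname{aff}\Gamma$ meets $\Gamma$;
- find $p^{O(1)}$ hyperplanes of $\operatorname{aff}\Gamma$ that cover $Y\cap\Gamma$.

This is the algorithmic flatness theorem. It combines ellipsoidal rounding [8], a shortest dual vector [10] and transference [11].

**(F3)** A linear function can be minimized over a well-described polytope, with $p$ coordinates required to be integral, in time $p^{O(p)}\operatorname{poly}(L)$ [8, 9, 10].

**Reduction of (b) to (a).** Put

$$G=\operatorname{conv}\{(b,t):b\in B_0\cap\mathbb Z^m,\ g(b)\le t\le2^L\}.$$

By convexity, an integer $b\in B_0$ has $(b,t)\in G$ exactly when $g(b)\le t\le2^L$. To minimize $y^Tb+\alpha t$ over $G$ for $\alpha>0$, call the oracle with $y/\alpha$. For $\alpha\le0$, take $t=2^L$ and call it with a large multiple of $y$. So $G$ is well described, by (F1).

**Normalization.** Remove variables with zero columns by setting them optimally. Then add $\varepsilon^j$ to $c_j$, for a sufficiently small $\varepsilon=2^{-\operatorname{poly}(L)}$. Every optimum of the perturbed problem is an optimum of the original one, and

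$$|c^Tz|\ge2^{-\operatorname{poly}(L)}\quad\text{for all }z\in\mathbb Z^n\text{ with }0<\|z\|_\infty\le(m\Delta)^m.\tag{1}$$

**Parameters.** Put $\mu=\log_2(2m\Delta)$ and

$$D=\lceil10^4m\mu\rceil,\quad K=D^2\Delta,\quad N=K^2D^3,\quad \lambda_i=D^{10(i+1)}\Delta^2,\quad k=\lambda_{\lfloor\log_22m\rfloor+1}.$$

Then $\lambda_0=D^3N$ and $\log_Dk\le30\mu$. Also $m\log_2D\le14m\mu\le D/700$, which gives

$$4\,(D^8\Delta^2)^{2m}(m\Delta)^m<2^D.\tag{2}$$

Since $\log m\cdot\log\log(4\Delta)=O(\log^2m+\log\Delta)$, we have

$$(k\Delta)^{O(m)}=2^{O(m\log^2m)}\Delta^{O(m)}.\tag{3}$$

For real $\xi$, let $\lfloor\xi\rceil$ be a nearest integer, and let $|\xi|_{\mathbb T}=|\xi-\lfloor\xi\rceil|$.

## 3. Three lemmas

Let $A_U=(a_j)_{j\in U}$ be an integer matrix. Write $V$ for its column span, $d=\dim V$, and $\Lambda=A_U\mathbb Z^U$. A *basis* is a set of $d$ linearly independent columns. Its *index* is the index in $\Lambda$ of the lattice it generates. Equivalently, this is its absolute determinant in coordinates in which $\Lambda=\mathbb Z^d$.

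Let $\Psi$ be the largest index of a basis, with $\Psi=1$ if $d=0$. With respect to a basis of index $\Psi$, every column has coordinates in $[-1,1]$. For $A_U=W$, Hadamard's inequality gives $\Psi\le(m\Delta)^m$. Primes denote the same objects for a subset $U'\subseteq U$.

**Lemma 3.** Let $U'\subseteq U$ and $h=d-d'$. Then $\Psi'\le\Psi$. Moreover, suppose a matrix $M=(w_i^Ta_j)$ has entries of absolute value at most $1$ for $j\in U$, and at most $\epsilon\le1$ for $j\in U'$. Then every $q\times q$ minor of $M$ has absolute value at most $(d\epsilon)^q\epsilon^{-h}\,\Psi/\Psi'$.

*Proof.* Extend a basis $B'\subseteq U'$ of index $\Psi'$ by $h$ columns to a basis $B\subseteq U$. The group $\Lambda'/A_{B'}\mathbb Z^{B'}$ embeds in $\Lambda/A_B\mathbb Z^B$. So $B$ has index at least $\Psi'$, which proves the first claim.

For a $q\times q$ submatrix $M_{IJ}$, write $A_J=A_BT$, so that $M_{IJ}=M_{IB}T$. Up to sign, each $q\times q$ minor of $T$ is the determinant of some $d$ columns of $A_U$ divided by the determinant of $B$. It is therefore at most $\Psi/\Psi'$ in absolute value. Each $q\times q$ minor of $M_{IB}$ is at most $q!\,\epsilon^{q-h}$ in absolute value. Now apply the Cauchy–Binet formula and $\binom dq q!\le d^q$. ∎

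The next lemma is a form of the maximal-volume principle [12].

**Lemma 4.** Given a rational matrix $M$ and an integer $\lambda\ge1$, one can find in polynomial time a set $I$ of $q\ge0$ rows, a set $J$ of $q$ columns, and coefficients $\alpha_{ii'}\in[-2,2]$ such that

$$|\det M_{IJ}|\ge\lambda^{-q}\qquad\text{and}\qquad\Big|M_{ij}-\sum_{i'\in I}\alpha_{ii'}M_{i'j}\Big|\le\frac2\lambda\quad\text{for all }i,j.$$

*Proof.* Start with $I=J=\emptyset$, where the determinant is $1$. Exchange one row, or add one row and one column, as long as this more than doubles $\lambda^{|I|}|\det M_{IJ}|$. The process stops after polynomially many steps.

Put $(\alpha_{ii'})_{i'}=M_{iJ}M_{IJ}^{-1}$. Exchanging row $i'$ for row $i$ multiplies the absolute determinant by $|\alpha_{ii'}|$. Adding row $i$ and column $j$ multiplies it by the displayed residual, which is a Schur complement. Both bounds follow from local optimality. ∎

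Let $\Lambda^*$ be the lattice of functionals on $V$ that are integral on $\Lambda$. Call a functional $\theta$ *$\eta$-trivial* if some $\omega\in\Lambda^*$ satisfies $|(\theta-\omega)^Ta_j|\le\eta$ for all $j\in U$. For $\eta<1/2$ this is easy to test: all $|\theta^Ta_j|_{\mathbb T}$ must be at most $\eta$, and $(\lfloor\theta^Ta_j\rceil)_{j\in U}$ must lie in the row space of $A_U$.

The following lemma uses dissociated sets and the classical Fourier approach to subset sums (see [13]).

**Lemma 5 (reserve).** Suppose $1\le d\le2m$ and $\Psi\le(m\Delta)^m$. Let $C$ be a finite multiset of columns of $A_U$. Suppose that for every $\theta$ that is not $(2/D)$-trivial, more than $N$ members $a\in C$ satisfy $|\theta^Ta|_{\mathbb T}>1/(2K)$.

Then there is $S\subseteq C$ with $|S|\le N$ such that every $v\in\Lambda$ of the form

$$v=\tfrac12\sum_{a\in S}a+A_Uz,\qquad z\in\mathbb R^U,\ \|z\|_1\le d,$$

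is the sum of a submultiset of $S$.

*Proof.* A multiset is *dissociated* if its subset sums are distinct. Use coordinates with respect to a basis of index $\Psi$. The subset sums of $D$ columns lie in a cube of side $D$, which contains at most $(D+1)^d\Psi<2^D$ points of $\Lambda$, by (2). So dissociated sets have fewer than $D$ members.

Remove from $C$ a maximal dissociated subset of what remains, and do this $K^2D^2$ times. Let $S$ be the union of these layers, so that $|S|\le N$. By maximality, every member of $C\setminus S$ is a $\{0,\pm1\}$-combination of each layer.

Suppose $\theta$ is not $(2/D)$-trivial. Some $a\in C\setminus S$ has $|\theta^Ta|_{\mathbb T}>1/(2K)$. By the triangle and Cauchy–Schwarz inequalities, each layer therefore has $\sum|\theta^Ta|_{\mathbb T}^2\ge1/(4K^2D)$. Since $|\cos\pi\xi|\le\exp(-4|\xi|_{\mathbb T}^2)$,

$$\prod_{a\in S}|\cos\pi\theta^Ta|\le e^{-D}.$$

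A uniformly random subset of $S$ has sum $v$ with probability

$$\int_{V^*/\Lambda^*}e^{-2\pi i\theta^Tv}\prod_{a\in S}\frac{1+e^{2\pi i\theta^Ta}}2\,d\theta,$$

where the torus has measure $1$. The nontrivial $\theta$ contribute at most $e^{-D}$ in absolute value.

For a trivial $\theta$, take a representative with $|\theta^Ta_j|\le2/D$ for all $j\in U$. The real part of the integrand is

$$\cos(2\pi\theta^TA_Uz)\prod_{a\in S}\cos\pi\theta^Ta\ \ge\ \tfrac12\prod_{a\in S}\cos\pi\theta^Ta\ \ge\ 0.$$

Now consider those $\theta$ whose values on the chosen basis are at most $1/(4dN)$ in absolute value. They have measure $(2dN)^{-d}/\Psi$ and satisfy $|\theta^Ta_j|\le1/(4N)$ for all $j\in U$. So they are trivial, and their product of cosines is at least $1/2$.

The probability is thus at least $\frac14(2dN)^{-d}/\Psi-e^{-D}$. This is positive by (2), because $2dN\le D^8\Delta^2$. ∎

## 4. A procedure with advice

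Assume that (P′) is feasible and fix an optimum $(x^*,t^*)$. We describe a deterministic procedure that receives truthful advice about $x^*$. Section 5 shows that the advice can be enumerated.

### 4.1 State and invariants

The procedure maintains four objects.

- **A matrix** $A\in\mathbb Z^{p\times n}$ with columns $a_j$, whose first $m$ rows are $W$.
- **A set $U$ of active variables.** Every $j\notin U$ has been *frozen* at an integer $\bar x_j$, with unknown error $r_j=x_j^*-\bar x_j$. On $U$ we put $\bar x_j=r_j=0$. The symbols $V,d,\Lambda,\Psi$ refer to $A_U$.
- **A rational affine subspace** $H\subseteq\mathbb R^p$.
- **A list of probes** $w\in\mathbb Q^p$, each with an estimate $\sigma_w$ of $w^TAr$.

There are $p$ linearly independent *basic* probes. They have $\sigma_w=0$ and $|w^Ta_j|\le1/k$ for all $j\in[n]$. Every other probe is called *asked* and comes with an integer vector $z^w$, its *anchor*.

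Initially $A=W$, $U=[n]$ and $H=\mathbb R^m$. The initial probes are the basic probes $e_i/(k\Delta)$, where $e_i$ is the $i$th unit vector.

After $\tau$ rounds, the following invariants hold.

- **(I1)** $Ax^*\in H$, $p\le2m$ and $\Psi\le(m\Delta)^m$.
- **(I2)** $\|r\|_1\le\tau k/D$.
- **(I3)** $|w^TAr-\sigma_w|\le\frac12+\tau/D^2$ for every asked probe $w$.
- **(I4)** $|w^Ta_j|\le2/\lambda_0$ for every probe $w$ and every $j\in U$.
- **(I5)** $\sum_{j\in U}|w^Ta_j|\,|x_j^*-z_j^w|\le D^4$ for every asked probe $w$.

We prove these for the first $D/2$ rounds. Section 5 shows that the procedure stops before then. A round adds at most one probe, so there are at most $D$ probes. By (I2) and (I3), every estimate has error at most $1$.

Define a Euclidean norm by $\|v\|^2=\sum_w(w^Tv)^2$, where the sum runs over all probes. Let $\|\cdot\|_*$ be the dual norm for functionals on $V$. By (I4),

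$$\|a_j\|\le2\sqrt D/\lambda_0\le1/N\qquad(j\in U).\tag{4}$$

### 4.2 The relaxation

At the start of each round, the advice supplies the coset $Ar+\Lambda$ in a canonical form. Define

$$\begin{aligned}
X&=\textstyle\prod_{j\in U}[\ell_j,u_j],\\
G'&=\{(b,t):b\in H,\ (b_1,\dots,b_m,t)\in G\},\\
\mathcal R&=\{v\in Ar+V:|w^Tv-\sigma_w|\le1\text{ for all probes }w\},\\
\mathcal P&=\{(x,b,t)\in X\times G':b-A\bar x-A_Ux\in\mathcal R\},\\
\Gamma&=(A\bar x+Ar+\Lambda)\cap H.
\end{aligned}$$

The set $\mathcal R$ contains $Ar$ and has $\|\cdot\|$-diameter at most $2\sqrt D$. The polytope $\mathcal P$ contains $P^*=(x_U^*,Ax^*,t^*)$. The affine lattice $\Gamma$ contains $Ax^*$. Its affine hull is $(A\bar x+Ar+V)\cap H$, which contains the $b$-part of every point of $\mathcal P$.

Compute a minimizer $P^0=(x^0,b^0,t^0)$ of $c_U^Tx+t$ over $\mathcal P$. It remains optimal under the constraint $b-A_Ux=b^0-A_Ux^0$. By duality we can compute $y$ such that $P^0$ minimizes $c_U^Tx+t-y^T(b-A_Ux)$ over the product $X\times G'$. Put $\bar c=c_U+A_U^Ty$ and

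$$\Pi(x,b,t)=\big[\bar c^T(x-x^0)\big]+\big[t-t^0-y^T(b-b^0)\big].$$

Both brackets are nonnegative on $X\times G'$. The first equals $\sum_j|\bar c_j||x_j-x_j^0|$, and $x_j^0\in\{\ell_j,u_j\}$ whenever $\bar c_j\ne0$. For two points with the same value of $b-A_Ux$, the difference in $\Pi$ equals the difference in objective value.

For $\delta>0$, let $\mathcal P_\delta=\{P\in\mathcal P:\Pi(P)\le\delta\}$. Call $j\in U$ *cheap* if $|\bar c_j|\le\delta/(10N)$. Then

$$P^*\in\mathcal P_\delta\quad\Longrightarrow\quad\sum_{j\in U\text{ not cheap}}|x_j^*-x_j^0|\le10N.\tag{5}$$

We also need a finite net of functionals. By exchanges, find a basis $B$ in which all active columns have coordinates in $[-2,2]$. Consider the functionals whose values on $B$ are multiples of $1/(2dK)$, and let $\Theta$ be a set of representatives for them modulo $\Lambda^*$. We write its members as vectors in $[0,1)^p$.

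Then $|\Theta|\le(2dK)^d\Psi$. Rounding the values on $B$ shows that for every $\theta$ there are $\theta'\in\Theta$ and $\omega\in\Lambda^*$ with

$$|(\theta-\theta'-\omega)^Ta_j|\le1/(2K)\qquad(j\in U).\tag{6}$$

### 4.3 Four tests

At scale $\delta$, perform the following tests in order.

1. **Dependence.** The cheap columns are linearly dependent. Since no column is zero, this implies $d\ge1$.
2. **Width.** Either $\Gamma$ is a point, or (F2) returns its first outcome for $Y=\{b:(x,b,t)\in\mathcal P_\delta\}$.
3. **Characters.** For every $\theta\in\Theta$ that is not $(1/D)$-trivial,
$$\sum\{u_j-\ell_j:\ j\text{ cheap},\ |\theta^Ta_j|_{\mathbb T}>1/K\}>N.$$
4. **Room.** Fix a rational $\|\cdot\|$-orthogonal basis $v_1,\dots,v_d$ of $V$ with $D^2\le\|v_i\|\le2D^2$. Every $v_i$ lies in the polytope
$$\mathcal Z=\{A_Uz:\ x\pm z\in X\text{ for some }(x,b,t)\in\mathcal P_\delta\}.$$

**Lemma 6.** If $P^*\in\mathcal P_\delta$ and all four tests pass at scale $\delta$, then $P^*\in\mathcal P_{\delta/2}$.

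*Proof.* We construct $(\hat x,b,t)\in X\times G'$ such that $\hat x$ is integral, $b-A\bar x-A_U\hat x=Ar$, and $\Pi(\hat x,b,t)\le\delta/2$. Completing $\hat x$ by the true values $x_j^*$ for $j\notin U$ gives a feasible solution of (P′). The optimality of $x^*$ then implies $\Pi(P^*)\le\delta/2$.

*Step 1: the reserve.* Let $C$ contain $u_j-\ell_j$ copies of each cheap column. If $\theta$ is not $(2/D)$-trivial, then the functional $\theta'$ in (6) is not $(1/D)$-trivial. So the character test gives the hypothesis of Lemma 5.

Let $\nu_j$ be the number of copies of column $j$ in the resulting reserve $S$, and put

$$X'=\textstyle\prod_{j\in U}[\ell_j+\nu_j/2,\ u_j-\nu_j/2].$$

*Step 2: a point with room and with $b\in\Gamma$.* Let $P^i\in\mathcal P_\delta$ and $z^i$ witness that $v_i\in\mathcal Z$. By the width test, we can choose $P'\in\mathcal P_\delta$ such that

$$(x,b,t)=\frac9{10}P^0+\frac1{20d}\sum_{i=1}^dP^i+\frac1{20}P'$$

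has $b\in\Gamma$. This point lies in $\mathcal P_{\delta/10}$.

By concavity, $\rho_j=\min(x_j-\ell_j,u_j-x_j)$ is at least $\sum_i|z_j^i|/(20d)$. So every functional $w$ satisfies

$$\sum_j\rho_j|w^Ta_j|\ge\frac1{20d}\sum_i|w^Tv_i|\ge D\|w\|_*.$$

*Step 3: moving to the true error.* Let $x'$ be the coordinatewise projection of $x$ onto $X'$. Then $|x_j'-x_j|\le\nu_j/2$, so $\Pi(x',b,t)\le3\delta/20$.

The distance $\rho'_j$ from $x_j'$ to the nearer of its bounds in $X'$ is at least $\rho_j-\nu_j/2$. By (4), every $w$ satisfies

$$\sum_j\rho_j'|w^Ta_j|\ge(D-\tfrac12)\|w\|_*.$$

The left side is the support function of $\{A_Uz:x'\pm z\in X'\}$. This set therefore contains the ball of radius $D-\frac12$ in $V$.

The vector $b-A\bar x-A_Ux'-Ar$ lies in $V$ and has norm at most $2\sqrt D+\frac12$. Hence it equals $A_Uz$ for some $z$ with $x'\pm z\in X'$. Since $\Pi$ is affine and nonnegative,

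$$\Pi(x'+z,b,t)\le2\,\Pi(x',b,t)\le3\delta/10.$$

*Step 4: rounding.* The polytope $\{\zeta\in X':A_U\zeta=b-A\bar x-Ar\}$ contains $x'+z$. Let $x''$ be a vertex of it that minimizes $\bar c^T\zeta$. At most $d$ coordinates of $x''-\nu/2$ are fractional. Round each in a direction that does not increase the $\bar c$-value. This gives an integer vector $\tilde x$ with $\ell_U\le\tilde x\le u_U-\nu$.

The vector $v=A_U(x''-\tilde x)$ belongs to $\Lambda$, because $b\in\Gamma$. It also has the form required by Lemma 5. So $v=A_U\xi$ for an integer vector $\xi$ with $0\le\xi\le\nu$.

Put $\hat x=\tilde x+\xi\in X$. Then $A_U\hat x=A_Ux''$, and

$$\Pi(\hat x,b,t)\le\frac{3\delta}{10}+\bar c^T(\xi-\nu/2)\le\frac{7\delta}{20}.\qquad∎$$

In each round, start at $\delta=1+\max_{\mathcal P}\Pi$ and halve $\delta$ until a test fails. By Lemma 6, **$P^*\in\mathcal P_\delta$ at the scale where the failure occurs.**

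Only $\operatorname{poly}(L)$ halvings are possible. Indeed, suppose the cheap columns are dependent. Cramer's rule gives a nonzero integer relation $z$ among at most $d+1$ of them, with $\|z\|_\infty\le\Psi$. Then $|c_U^Tz|=|\bar c^Tz|\le(d+1)\Psi\delta$, and (1) bounds $\delta$ from below.

The first failing test determines the rest of the round. Sections 4.4–4.7 treat the four cases.

### 4.4 Dependence fails: finish

Freeze each non-cheap $j$ at $x_j^0$. Now $|U|\le2m$, and $\|r\|_1\le k$ by (I2) and (5).

For each integer $e\in[-k\Delta,k\Delta]^m$, find a cheapest integer vector $\tilde r$, supported outside $U$, with

$$W\tilde r=e,\qquad\|\tilde r\|_1\le k,\qquad\ell_j\le\bar x_j+\tilde r_j\le u_j\quad(j\notin U).$$

A dynamic program over the variables does this in time $(k\Delta)^{O(m)}\operatorname{poly}(L)$. Its state is the partial image together with the partial $\ell_1$-norm.

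For each vector $\tilde r$ found, fix the variables outside $U$ at $\bar x+\tilde r$ and solve the rest of (P′) by (F3). The choice $e=Wr$ yields an optimum. Output the best solution and stop.

### 4.5 Width fails: cut

The advice names one of the $m^{O(1)}$ hyperplanes from (F2) that contains $Ax^*$. Replace $H$ by the affine hull of the integer points of this hyperplane that lie in the bounding box of $A[\ell,u]$. This hull can be computed by $O(p^2)$ calls to (F3).

The dimension of $H$ decreases, and all invariants persist.

### 4.6 Characters fail: freeze, and possibly lift

Let $\theta\in\Theta$ violate the test. Freeze each non-cheap $j$ at $x_j^0$. Freeze each cheap $j$ with $|\theta^Ta_j|_{\mathbb T}>1/K$ at $\ell_j$. Let $U'$ be the remaining active set.

By (5) and the failure of the test, $\|r\|_1$ grows by at most $11N\le k/D$. By (I4), each $w^TAr$ changes by at most $22N/\lambda_0\le D^{-2}$. So (I2) and (I3) persist with unchanged estimates.

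Put $\psi_j=\lfloor\theta^Ta_j\rceil$ for all $j\in[n]$. If $\psi_{U'}$ is not in the row space of $A_{U'}$, perform a *lift*:

- append the row $\psi$ to $A$;
- replace $H$ by $H\times\mathbb R$;
- pad the old probes with a zero;
- add the basic probe $(-\theta,1)/k$.

**Lemma 7.** A round with a lift divides $\Psi$ by at least $2m\Delta$. A character round without a lift decreases $d$ or divides $\Psi$ by at least $2$.

*Proof.* After a lift, the active columns generate a full-rank sublattice of $\Lambda'\times\mathbb Z$. So the index of a new basis is at most its absolute determinant relative to $\Lambda'\times\mathbb Z$. Subtracting $\theta^TA$ from the last row preserves this determinant and makes the entries of that row at most $1/K$ in absolute value. Expanding along it bounds the index by $(d'+1)\Psi'/K\le\Psi/(2m\Delta)$.

Now suppose there is no lift and $d'=d$. If $\Lambda'\ne\Lambda$, then $\Psi\ge[\Lambda:\Lambda']\Psi'\ge2\Psi'$.

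If $\Lambda'=\Lambda$, then $\psi_j=\omega^Ta_j$ on $U'$ for some $\omega\in\Lambda^*$. In absolute value, $\theta-\omega$ is at most $1/K$ on the columns of $U'$. It exceeds $1/D$ on some column of $U$, since $\theta$ is not $(1/D)$-trivial. Express that column in a basis from $U'$ of index $\Psi'$. Some coefficient has absolute value at least $K/(dD)\ge2$, and exchanging gives $\Psi\ge2\Psi'$. ∎

Freezing never increases $\Psi$, and $\Psi\ge1$ always holds. Hence **there are fewer than $m$ lifts**, and (I1) persists. Invariants (I4) and (I5) are immediate.

### 4.7 Room fails: ask, and possibly refresh

**Asking.** Separate some $v_i$ from $\mathcal Z$ by a functional $w\in V$, scaled so that $2D\le\|w\|_*\le3D$. Then

$$\max_{v\in\mathcal Z}w^Tv<w^Tv_i\le6D^3.$$

The midpoint of $P^*$ and $P^0$ lies in $\mathcal P_\delta$. It witnesses $A_Uz\in\mathcal Z$ for every $z$ with $|z_j|\le|x_j^*-x_j^0|/2$. Choosing the signs of $z$ suitably gives

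$$\sum_{j\in U}|w^Ta_j|\,|x_j^*-x_j^0|\le12D^3.$$

Take the anchor $z_j^w=\lfloor x_j^0\rceil$. Since $x^*$ is integral, replacing $x^0$ by $z^w$ at most doubles this sum.

Round $w$ to a fixed polynomial number of bits, so that the sum and $\|w\|_*$ each change by at most $1$ (see Section 5.3). Then (I5) holds for $w$, and $D\le\|w\|_*\le4D$.

The advice supplies $\sigma_w=\lfloor w^TAr\rceil$. The interval $w^T\mathcal R$ is computable and has length at most $8D^{3/2}$, so there are at most $D^2$ possible answers.

Add $w$ as an asked probe. By (4), $|w^Ta_j|\le4D/N$ for $j\in U$. In particular, all active columns have norm at most $1$ in the new norm.

If (I4) still holds, the round ends. Otherwise we restore it as follows.

**Refreshing.** Let $M=(w^Ta_j)$, with a row for each asked probe and a column for each $j\in U$. Apply Lemma 4 to $M$ with $\lambda=\lambda_0,\lambda_1,\dots$, obtaining row sets $I_0,I_1,\dots$ of sizes $q_0,q_1,\dots$.

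All $q_i$ are at most $d$, and $q_0\ge1$ because (I4) fails. Let $i$ be the first index with

$$q_{i+1}\le2q_i.$$

Then $2^i\le q_i\le2m$, so $\lambda_{i+1}\le k$. Put $\epsilon=1/(D^2\lambda_i)$.

For $j\in U$, let $w(j)$ be an asked probe maximizing $|M_{wj}|$. If this maximum exceeds $\epsilon$, freeze $j$ at $z_j^{w(j)}$. This restores (I4).

Let $r'$ be the error on the newly frozen variables. Summing (I5) over the asked probes gives

$$\sum_j\max_w|M_{wj}|\,|r_j'|\le D^5.$$

Hence $\|r'\|_1\le D^7\lambda_i\le k/D$, which preserves (I2). It also follows that $|w^TAr'|\le D^5$ for every asked probe $w$.

For each $w'\in I_{i+1}$, the advice supplies $w'^TAr'$ rounded to a multiple of $D^{-3}$. Call this number $s_{w'}$. It has at most $D^9$ possible values.

Using the coefficients from Lemma 4 for $\lambda_{i+1}$, update every asked probe by

$$\sigma_w\leftarrow\sigma_w+\sum_{w'\in I_{i+1}}\alpha_{ww'}s_{w'}.$$

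The error of each estimate grows by at most

$$2q_{i+1}D^{-3}+\frac2{\lambda_{i+1}}\|r'\|_1\le(4m+2)D^{-3}\le D^{-2}.$$

So (I3) persists, as do the other invariants.

It remains to bound the advice used. Let $h$ be the decrease in $d$ caused by this freezing. Apply Lemma 3 to the $q_i\times q_i$ minor from Lemma 4:

$$\lambda_i^{-q_i}\le(d\epsilon)^{q_i}\epsilon^{-h}\,\Psi/\Psi'.$$

Since $d\epsilon\lambda_i\le1/D$ and $1/\epsilon\le k$, this gives $D^{q_i}\le k^h\Psi/\Psi'$. The number of possible answer sequences in this refresh is therefore at most

$$D^{9q_{i+1}}\le D^{18q_i}\le\big(k^h\,\Psi/\Psi'\big)^{18}.\tag{7}$$

## 5. Proof of Theorem 1

### 5.1 The number of rounds

Both $d$ and $\dim H$ start at no more than $m$. They increase only at lifts, by one each time. So there are at most $2m$ cuts, and the total decrease of $d$ is at most $2m$. By Lemma 7 there are at most $2m+m\mu$ character rounds.

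To count the asks, let $\Omega$ be the covolume of $\Lambda$ in the norm $\|\cdot\|$, with $\Omega=1$ if $d=0$. Initially $\Omega\ge(k\Delta)^{-m}$. Active columns always have norm at most $1$, so $\Omega\le1$ by Hadamard's inequality. The operations affect $\Omega$ as follows.

- **Freezing does not decrease $\Omega$.** Extend a lattice basis of $\Lambda'$ by previously active columns to a basis of $V$. These vectors generate a full-rank sublattice of $\Lambda$ of covolume at most $\Omega'$.
- **Appending a row divides $\Omega$ by at most $k$.** The new squared norm of $(v,s)$ is $\|v\|^2+(s-\theta^Tv)^2/k^2$. So $\Lambda'\times\mathbb Z$ has covolume $\Omega'/k$, and the new lattice is a full-rank sublattice of it.
- **Adding an asked probe multiplies $\Omega$ by at least $D$.** By the matrix determinant lemma, the factor is $(1+\|w\|_*^2)^{1/2}$.

The number $n_{\rm ask}$ of asks therefore satisfies

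$$D^{n_{\rm ask}}\le(k\Delta)^mk^m.\tag{8}$$

Thus $n_{\rm ask}\le61m\mu$. Altogether there are at most $66m\mu+1<D/2$ rounds. So the invariants hold throughout, and the procedure finishes with an optimum.

### 5.2 The amount of advice

The cuts use $O(m\log m)$ bits. By (8), the asks use $O(m\log(k\Delta))$ bits.

Since $\Psi$ never increases, the product of the bounds (7) over all refreshes is at most $(k^{2m}(m\Delta)^m)^{18}$. So the refreshes also use $O(m\log(k\Delta))$ bits.

It remains to encode the cosets $Ar+\Lambda$. Let $r^{\rm fin}$ be the error vector at the end of the truthful run. At any earlier time, $r^{\rm fin}-r$ is an integer vector supported on the current set $U$. Hence

$$Ar+\Lambda=Ar^{\rm fin}+\Lambda.$$

It therefore suffices to supply one coordinate of $Ar^{\rm fin}$ for each row of $A$. The procedure uses these numbers only to compute the canonical form of the coset, so supplying them does not change the run.

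As $\|r^{\rm fin}\|_1\le k$, the vector $Wr^{\rm fin}$ has at most $(2k\Delta+1)^m$ possible values. At a lift, the new coordinate $\psi^Tr^{\rm fin}$ is an integer within $k/2$ of the known number $\theta^TAr^{\rm fin}$. So all cosets together cost $O(m\log(k\Delta))$ bits.

### 5.3 Bit lengths and running time

All stored data have length bounded by one polynomial in $L$, independent of the round.

- Since $\theta\in[0,1)^p$, the entries of $A$ are at most $(2m+1)^m\Delta$ in absolute value. This also bounds the lengths of the members of $\Theta$ and of the basic probes.
- The subspace $H$ is spanned by integer points of polynomial length. Anchors and frozen values lie in the input box.
- The basic probes form a nonsingular triangular system, so $\|v\|_2\le2^{\operatorname{poly}(L)}\|v\|$. A fixed polynomial precision therefore suffices for the rounding in Section 4.7.
- Before rounding, an asked probe lies in $V$ and has absolute value at most $1$ on the active columns. So its entries are at most $2^{\operatorname{poly}(L)}$.
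- Each estimate is a sum of polynomially many numbers computed from these data.

Each round examines $\operatorname{poly}(L)$ scales. By (F1)–(F3) and the bound on $|\Theta|$, the truthful run takes time $(k\Delta)^{O(m)}\operatorname{poly}(L)$.

Run the procedure on every advice string of length $O(m\log(k\Delta))$, aborting any run that becomes undefined or exceeds this time bound. Return the best feasible output, or report infeasibility if there is none. If (P′) is feasible, the truthful string produces an optimum. By (3), the total time is $2^{O(m\log^2m)}\Delta^{O(m)}\operatorname{poly}(L)$. ∎

## 6. Proof of Theorem 2

Lexicographically minimal solutions have small supports that can be enumerated through their images [14, 15, 5]. We extend this idea to upper bounds and add a product bound in the spirit of Gomory [16].

By shifting, reflecting and splitting free variables into two, assume $\ell=0$ and $u_j\in\{1,2,\dots,\infty\}$. This at most doubles $n$. A subproblem that leaves half of a split variable free is answered by leaving the whole variable free, which can only improve the result.

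Order vectors by cost $c^Tx$, breaking ties lexicographically. This order $\prec$ is translation invariant. Choose an optimum $x^*$ that is $\prec$-minimal among the feasible vectors with the same image.

**Step 1: finding which bounds are tight.** Put $u_j'=\min(u_j,2)$ and define

$$\pi_j=\begin{cases}0&\text{if }x_j^*=0,\\ u_j'&\text{if }x_j^*=u_j,\\ 1&\text{otherwise.}\end{cases}$$

For integer $z$, the condition $0\le\pi+z\le u'$ implies $0\le x^*+z\le u$. Hence $\pi$ is the $\prec$-minimal integer vector in $[0,u']$ with image $W\pi$.

There are at most $(2n\Delta+1)^m$ such images. A dynamic program over the variables, from last to first, computes the minimal vector for all of them with $O(nm(2n\Delta+1)^m)$ operations. So we can enumerate $\pi$. It determines $S=\{j:0<x_j^*<u_j\}$ and all values of $x^*$ outside $S$.

**Step 2: finding all but $m$ of the other values.** For $j\in S$, let $\rho_j=\min(x_j^*,u_j-x_j^*)\ge1$. The map $W_S$ is injective on $\prod_{j\in S}\{0,\dots,\rho_j\}$. Otherwise a difference $z\ne0$ would make both $x^*+z$ and $x^*-z$ feasible with image $Wx^*$, and one of them would precede $x^*$.

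In particular $|S|<D$, since $(D\Delta+1)^m<2^D$ by (2).

Among the bases $I\subseteq S$ of $W_S$, choose one that maximizes the volume spanned by the vectors $\rho_iW_i$. In the coordinates given by $W_I$, the $i$th coordinate of each $\rho_jW_j$ is at most $\rho_i$ in absolute value. So the image of the product set above lies in a box with sides $D\rho_i$. Each half-open unit cube in these coordinates contains at most $(m\Delta)^m$ points of $\mathbb Z^m$. By injectivity,

$$\prod_{j\in S}(1+\rho_j)\le(m\Delta)^m\prod_{i\in I}(1+D\rho_i).$$

It follows that

$$\prod_{j\in S\setminus I}(1+\rho_j)\le E:=(Dm\Delta)^m.$$

The number of positive integer vectors satisfying the last inequality is at most

$$E^2\Big(\sum_{s\ge2}s^{-2}\Big)^{|S\setminus I|}\le E^2,$$

and depth-first search lists them.

Enumerate $I$, these vectors, and the bound from which each $\rho_j$ is measured. For each $\pi$, this gives at most $4^DE^2=(m\Delta)^{O(m)}$ choices. One of them fixes every variable outside $I$ correctly, and $|I|\le m$. Call the oracle for each choice that respects the bounds, padding $I$ to size $m$, and return the best result.

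Finally, if no variable has two finite bounds, then $\pi$ is the indicator vector of $S$. The dynamic program can then be restricted to partial images in $[-D\Delta,D\Delta]^m$, which removes the factor $n^m$. ∎

**Remark.** With only this oracle and arbitrary $g$, order $n^m$ queries are necessary for fixed $m$. Let $W$ contain $n/m$ copies of each unit vector, let $x\in\{0,1\}^n$ and $c=0$, and let $g$ be $0$ at one hidden image and $1$ elsewhere. A query inspects at most $2^m$ of the $(n/m+1)^m$ images. So a deterministic algorithm needs at least $(n/(2m))^m$ queries.
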